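# Frequently hypercyclic subspaces in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the spaceability of the set of frequently hypercyclic vectors. An operator on a real or complex separable Banach space that satisfies the Frequent Hypercyclicity Criterion *has a frequently hypercyclic subspace if and only if it has a frequently recurrent subspace*. Recurrence cannot be replaced here by the classical conditions: a subspace of orbits tending to zero is not necessary, and a subspace of bounded orbits is not sufficient. For weighted shifts on $\ell^p$ we obtain an explicit characterization, given by the divergence of a series. Finally, an arbitrary upper frequently hypercyclic operator on a complex Banach space has an upper frequently hypercyclic subspace exactly when its essential spectrum meets the closed unit disk.

## 1 Introduction

The question of which operators have a *hypercyclic subspace* has a complete answer on complex Banach spaces. González, León-Saavedra and Montes-Rodríguez [13] solved it for weakly mixing operators by means of the essential spectrum. López-Martínez [16] showed that the same condition governs *recurrent subspaces*, and Barbosa [2] recently removed the weak mixing assumption.

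Much less is known for *frequent hypercyclicity*, the quantitative notion introduced by Bayart and Grivaux [4]. Bonilla and Grosse-Erdmann [10] found a sufficient condition for the existence of a frequently hypercyclic subspace, and Menet [17] showed that a hypercyclic subspace is not enough. To our knowledge no characterization was available, even for weighted shifts on $\ell^p$.

Our aim is to provide one. We work under the Frequent Hypercyclicity Criterion, which plays the role that the Hypercyclicity Criterion plays in [13]. Among the conditions that are equivalent in the hypercyclic theory, it is the recurrence condition of [16] that remains valid.

Section 2 fixes the notation and reviews earlier work, and Section 3 states our results. The general characterization is proved in Section 4 and the one for weighted shifts in Section 5. Section 6 contains two counterexamples, Section 7 treats upper frequent hypercyclicity, and Section 8 lists open problems. The books [5, 14] contain the standard facts that we use.

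## 2 Notation and basic concepts

### 2.1 General background

Throughout, $X$ is a separable infinite-dimensional Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$, and $T\in\mathcal L(X)$. Open and closed balls are written $B(x,r)$ and $\overline B(x,r)$. A *cofinite* subspace is a closed subspace of finite codimension. For $A\subset\mathbb N_0$ and $N\in\mathbb N$ put
$$d_N(A):=\frac{\#(A\cap[0,N))}{N}.$$
The *lower* and *upper densities* of $A$ are $\liminf_N d_N(A)$ and $\limsup_N d_N(A)$. We write $\mathcal N(x,V):=\{n\ge0:T^nx\in V\}$. A vector $x$ is:

(a) *frequently hypercyclic* if $\mathcal N(x,V)$ has positive lower density for every non-empty open set $V$;

(b) *frequently recurrent* [11] if this holds for every neighbourhood $V$ of $x$.

Using upper density instead gives the *$\mathcal U$-frequently* hypercyclic and recurrent vectors. A *frequently hypercyclic subspace* is a closed infinite-dimensional subspace whose non-zero vectors are all frequently hypercyclic. The other kinds of subspaces are defined in the same way.

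The operator $T$ satisfies the *Frequent Hypercyclicity Criterion* if there are a dense set $X_0\subset X$ and a map $S:X_0\to X_0$ such that, for every $x\in X_0$, we have $TSx=x$ and both series $\sum T^nx$ and $\sum S^nx$ converge unconditionally.

### 2.2 Hypercyclic and frequently hypercyclic subspaces

The hypercyclic theory can be summarized as follows.

**Theorem 2.1 ([15, 13, 16, 2]).** *For a hypercyclic operator $T$ on a complex space $X$, the following are equivalent:*

1. *$T$ has a hypercyclic subspace;*
2. *$T$ has a recurrent subspace;*
3. *some subsequence of $(T^n)$ tends pointwise to $0$ on a closed infinite-dimensional subspace;*
4. *some subsequence of $(T^n)$ is bounded on a closed infinite-dimensional subspace;*
5. *$\sigma_e(T)\cap\overline{\mathbb D}\ne\varnothing$.*

The basic result in the frequent setting uses a strong form of condition 3.

**Theorem 2.2 ([10]).** *If $T$ satisfies the Frequent Hypercyclicity Criterion and $T^nx\to0$ for all $x$ in a closed infinite-dimensional subspace, then $T$ has a frequently hypercyclic subspace.*

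Menet [17] gave existence and non-existence conditions for weighted shifts. He deduced that some frequently hypercyclic shifts have a hypercyclic subspace but no frequently hypercyclic subspace; see also [3] for differential operators. Bès and Menet [9] proved that, on complex Banach spaces and under the Frequent Hypercyclicity Criterion, a hypercyclic subspace does yield a $\mathcal U$-frequently hypercyclic one. Refinements for shifts appear in [1].

## 3 Main results

**Theorem 3.1.** *Let $X$ be a real or complex separable Banach space, and let $T\in\mathcal L(X)$ satisfy the Frequent Hypercyclicity Criterion. The following are equivalent:*

(i) *$T$ has a frequently hypercyclic subspace;*

(ii) *$T$ has a frequently recurrent subspace;*

(iii) *there is a closed infinite-dimensional subspace $Z$ such that $\mathcal N(z,B(0,\varepsilon))$ has positive lower density for all $z\in Z$ and $\varepsilon>0$;*

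(iv) *there is a closed infinite-dimensional subspace $Z$ such that, for all $z\in Z$ and $\varepsilon>0$, the orbit of $z$ visits some ball of radius $\varepsilon$ with positive lower density.*

No uniformity is assumed in (ii)–(iv): the return times and their densities may depend arbitrarily on the vector.

For weighted shifts the answer can be read from the weights. Let $(w_k)_{k\ge1}$ be a bounded sequence of non-zero scalars. Define $B_w$ on $\ell^p(\mathbb N_0)$ by $B_we_0=0$ and $B_we_k=w_ke_{k-1}$. Put $W_0:=1$ and $W_k:=|w_1\cdots w_k|$. For $0<\delta<1$, let $W_k^{[\delta]}$ be the $\lceil\delta k\rceil$-th largest of the numbers $W_0,\dots,W_k$, and set
$$\rho_j(\delta):=\max_{2^j\le k<2^{j+1}}\frac{W_k^{[\delta]}}{W_k}.$$

**Theorem 3.2.** *Let $1\le p<\infty$. The shift $B_w$ has a frequently hypercyclic subspace on $\ell^p(\mathbb N_0)$ if and only if*
$$\sum_{k}W_k^{-p}<\infty\qquad\text{and}\qquad\sum_j\rho_j(\delta)^p=\infty\ \text{ for some }\delta\in(0,1).$$

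The first condition characterizes the frequent hypercyclicity of $B_w$ and implies the Criterion [6]. The second one produces a sharp threshold inside a family of compact perturbations of the unweighted shift.

**Corollary 3.3.** *Let $\alpha>0$ and $w_k=1+(\log\log(k+3))^\alpha/k$. Then $B_w$ has a frequently hypercyclic subspace on $\ell^p(\mathbb N_0)$ if and only if $\alpha\le1$.*

In particular, the essential spectrum does not decide the question. The frequent versions of conditions 3 and 4 of Theorem 2.1 do not decide it either.

**Theorem 3.4.** *There are Hilbert space operators $T_1,T_2$ satisfying the Frequent Hypercyclicity Criterion such that:*

(a) *$T_1$ is isometric on a closed infinite-dimensional invariant subspace, but has no frequently hypercyclic subspace;*

(b) *$T_2$ has a frequently hypercyclic subspace, but there is no closed infinite-dimensional subspace on which $T_2^n\to0$ pointwise along a fixed set of positive lower density.*

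For upper density the spectral characterization does hold, and no criterion is needed. This extends the result of [9] to every $\mathcal U$-frequently hypercyclic operator.

**Theorem 3.5.** *Let $T$ be a $\mathcal U$-frequently hypercyclic operator on a complex separable Banach space. The following are equivalent:*

(i) *$T$ has a $\mathcal U$-frequently hypercyclic subspace;*

(ii) *$T$ has a $\mathcal U$-frequently recurrent subspace;*

(iii) *$T$ has a hypercyclic subspace;*

(iv) *$\sigma_e(T)\cap\overline{\mathbb D}\neq\varnothing$.*

## 4 From frequent recurrence to frequent hypercyclicity

In Theorem 3.1 it is clear that (i) implies (ii) and (iii), and that each of these implies (iv). So fix a subspace $Z$ as in (iv).

We want to add to each $z\in Z$ a small vector whose orbit reaches prescribed targets at the return times of $z$. The difficulty is that there are uncountably many sets of return times. We shall find a subspace on which each of them, cut at $N$, almost contains a large member of a family of only $\exp(O(\log^2N))$ sets. One random vector then works for the whole family.

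For $z\in Z$, $y\in X$, $\varepsilon>0$ and $s\in\mathbb N$ put
$$G(z,y,\varepsilon):=\{n\ge0:\|T^nz-y\|\le\varepsilon\},$$
$$Q(y,\varepsilon,s):=\{z\in Z:\ d_N(G(z,y,\varepsilon))\ge1/s\text{ for all }N\ge s\}.$$
The sets $Q(y,\varepsilon,s)$ are closed. Fix a countable dense set $Y\subset X$. Condition (iv) gives
$$Z=\bigcup_{y\in Y,\ s\in\mathbb N}Q(y,\varepsilon,s)\qquad\text{for every }\varepsilon>0.\tag{1}$$

We use Mazur's argument in the following form. Let $F\subset Z$ be finite-dimensional, $Y_0\subset X$ finite and $N\in\mathbb N$. There is a cofinite subspace $L\subset Z$ such that
$$\|T^nf-y\|\le2\|T^n(f+t)-y\|\quad\text{and}\quad\|T^nt\|\le3\|T^n(f+t)-y\|\tag{2}$$
for all $f\in F$, $t\in L$, $y\in Y_0\cup\{0\}$ and $n<N$. Indeed, choose finitely many norm-one functionals $\varphi$ that norm the spaces $T^nF+\operatorname{span}Y_0$ up to a factor $2$, and intersect the kernels of the $\varphi\circ T^n$. We say that $L$ is *$N$-orthogonal* to $F$ and $Y_0$, and we omit $Y_0$ when it is empty.

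### 4.1 Expanding times

The first lemma separates the times at which small vectors can be made large from the times at which a weak-type inequality holds. It adapts the exhaustion argument behind Nikishin's theorem [19].

**Lemma 4.1.** *For all $N,k\in\mathbb N$ there are a set $D_{N,k}\subset[0,N)$ and a cofinite subspace $L_{N,k}\subset Z$ such that:*

(a) *every cofinite subspace of $Z$ contains a vector $t$ with $\|t\|\le7/k$ and $\|T^nt\|\ge1$ for all $n\in D_{N,k}$;*

(b) *$d_N(\{n\notin D_{N,k}:\|T^nt\|\ge\varepsilon\})\le k\|t\|/\varepsilon$ for all $t\in L_{N,k}$ and $\varepsilon>0$.*

*Proof.* For $A\subset[0,N)$, let $\kappa(A)\in[0,\infty]$ be the infimum of the $\tau>0$ such that every cofinite subspace of $Z$ contains a vector $t$ with $\|t\|\le\tau$ and $\|T^nt\|\ge1$ on $A$. We have
$$\kappa(A_1\cup\dots\cup A_m)\le6\sum_i\kappa(A_i).$$
To see this, choose vectors $t_i$ for the sets $A_i$ successively in a given cofinite subspace. After choosing $t_i$, take all later vectors in a subspace that is $N$-orthogonal to $\operatorname{span}(t_1,\dots,t_i)$. For $n\in A_i$, (2) gives
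$$\|T^n(t_1+\dots+t_m)\|\ge\tfrac12\|T^n(t_1+\dots+t_i)\|\ge\tfrac16\|T^nt_i\|\geq\tfrac16 .$$

Now take a maximal disjoint family of non-empty sets $A\subset[0,N)$ with $\kappa(A)\le d_N(A)/k$, and let $D_{N,k}$ be its union. Then $\kappa(D_{N,k})\le6/k$, which gives (a).

Every non-empty $A\subset[0,N)\setminus D_{N,k}$ has $\kappa(A)>d_N(A)/k$. Hence there is a cofinite subspace in which $\|T^nt\|\ge1$ on $A$ forces $\|t\|>d_N(A)/k$. The intersection $L_{N,k}$ of these finitely many subspaces satisfies (b), by homogeneity. ∎

### 4.2 Thick points

Call a closed bounded set $C\subset Z$ *thin* if, for every finite-dimensional subspace $F\subset Z$, the closed set $C+F$ has empty interior in $Z$. Call $z$ a *thick point* of a closed set $Q$ if $Q\cap\overline B(z,r)$ is not thin for any $r>0$.

The next lemma is the main step. It says that a thick point has many return times that are not expanding.

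**Lemma 4.2.** *If $z$ is a thick point of $Q=Q(y,\varepsilon,s)$, then there is $k\in\mathbb N$ such that*
$$\liminf_{N\to\infty}d_N\big(G(z,y,2\varepsilon)\setminus D_{N,k}\big)>0 .$$

*Proof.* Write $R:=G(z,y,2\varepsilon)$ and $G(w):=G(w,y,\varepsilon)$. If the conclusion fails, there are $M_1<M_2<\cdots$ with $d_{M_i}(R\setminus D_i)\to0$, where $D_i:=D_{M_i,4^i}$. Define a finitely additive probability on $\mathbb N_0$ by $\mu(A):=\lim_i d_{M_i}(A)$, the limit being taken along a free ultrafilter. Then
$$\mu(G(w))\ge1/s\qquad\text{for all }w\in Q.\tag{3}$$
By thickness there are finite-dimensional subspaces $F_1\subset F_2\subset\cdots$ of $Z$ such that each set $(Q\cap\overline B(z,1/i))+F_i$ has non-empty interior. We shall find a point of $Q$ that violates (3).

*Step 1: a direction that is large on $R$.* By Lemma 4.1(a), choose successively $t_i\in L_1\cap\dots\cap L_i$ with $\|t_i\|\le7\cdot2^{-i}$ and $\|T^nt_i\|\ge2^i$ on $D_i$. Here $L_i$ is $M_i$-orthogonal to $F_i+\operatorname{span}(t_1,\dots,t_{i-1})$. Let $u_0:=\sum_it_i$, so that $\|u_0\|\le7$. By (2), $\|T^n(u_0+f)\|\ge2^i/6$ for $f\in F_i$ and $n\in D_i$. Therefore
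$$\mu(\{n\in R:\|T^n(u_0+f)\|\le C\})=0\qquad\text{for all }f\in\textstyle\bigcup_iF_i,\ C>0.\tag{4}$$

*Step 2: directions that are large outside $R$.* Let $F\subset Z$ be finite-dimensional. We claim that
$$\mu\big(G(z+f,y,\tfrac32\varepsilon)\setminus R\big)\longrightarrow0\qquad\text{as }f\to0\text{ in }F.\tag{5}$$
Otherwise there are $f_l\to0$ in $F$ and $\gamma>0$ such that the sets $S_l:=G(z+f_l,y,\frac32\varepsilon)\setminus R$ satisfy $\mu(S_l)\ge\gamma$. We argue as in Bergelson's intersectivity lemma [7]. View $\mu$ as a Radon measure on $\beta\mathbb N_0$. The closures of the $S_l$ have measure at least $\gamma$, so some point lies in infinitely many of them. Passing to a subsequence, we may assume that every finite intersection of the $S_l$ is non-empty.

Choose a basis $f_{l_1},\dots,f_{l_d}$ of $\operatorname{span}\{f_l\}$ and write $f_l=\sum_i\gamma_if_{l_i}$. The coefficients $\gamma_i$ tend to $0$ as $l\to\infty$, and
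$$\Big(1-\sum_i\gamma_i\Big)(T^nz-y)=\big(T^n(z+f_l)-y\big)-\sum_i\gamma_i\big(T^n(z+f_{l_i})-y\big).$$
For large $l$ and $n\in S_l\cap S_{l_1}\cap\dots\cap S_{l_d}$ this gives $\|T^nz-y\|<2\varepsilon$. That contradicts $n\notin R$, so (5) holds.

For $w\in Z\setminus\{z\}$ put $u_w:=(w-z)/\|w-z\|$. Since $z-\|w-z\|f=w-\|w-z\|(u_w+f)$, it follows from (5) that, for every $C>0$,
$$\sup_{f\in F,\ \|f\|\le C}\mu\big(\{n\in G(w)\setminus R:\|T^n(u_w+f)\|\le C\}\big)\longrightarrow0\qquad\text{as }w\to z.\tag{6}$$

*Step 3: a bounded number of directions is enough.* Let $\eta:=1/(5s)$. For $q\in\mathbb N$ and $r>0$, let $m(q,r)$ be the supremum of
$$\mu\big((G(w_1)\cup\dots\cup G(w_q))\setminus R\big)$$
over $w_1,\dots,w_q\in\overline B(z,r)\setminus\{z\}$, with balls taken in $Z$. The sequence $m(q):=\inf_rm(q,r)$ is non-decreasing and bounded. So we can fix $q$, and then $i$, such that $m(q+1,1/i)<m(q)+\eta$.

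Put $F:=F_i$ and fix a ball $\overline B(v,\rho)\subset(Q\cap\overline B(z,1/i))+F$. Set
$$\Gamma:=\{1,\dots,5s\}^{q+1},\qquad\sigma:=\frac{\rho}{5s(q+7)},\qquad C_0:=\|z\|+1+\|v\|+\rho,\qquad C:=\frac{2\max(\varepsilon,C_0)}{\sigma}.$$
Choose $r\le1/i$ so small that the supremum in (6) is less than $\eta/(\#\Gamma)^2$ whenever $0<\|w-z\|\le r$. Then choose $w_1,\dots,w_q\in\overline B(z,r)\setminus\{z\}$ such that the sets $U_l:=G(w_l)\setminus R$ satisfy $\mu(U_1\cup\dots\cup U_q)>m(q)-\eta$.

Put $U_0:=R$ and $U:=U_0\cup\dots\cup U_q$. The choice of $q$ and $i$, together with $G(z)\subset R$, gives
$$\mu(G(w)\setminus U)<2\eta\qquad\text{for all }w\in\overline B(z,1/i).\tag{7}$$

*Step 4: averaging over a grid.* Write $u_l:=u_{w_l}$ for $1\le l\le q$. For each $c=(c_0,\dots,c_q)\in\Gamma$ there is $f_c\in F$ such that
$$x_c:=v+\sigma\sum_{l=0}^qc_lu_l+f_c\in Q\cap\overline B(z,1/i).$$
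Necessarily $\|f_c\|\le C_0$. Suppose that $c$ and $c'$ differ only in the coordinate $l$. Then $x_c-x_{c'}=\sigma(c_l-c'_l)(u_l+f)$ for some $f\in F$ with $\|f\|\le C$. Hence $\|T^n(u_l+f)\|\le C$ for every $n\in G(x_c)\cap G(x_{c'})$. By (4) if $l=0$, and by the choice of $r$ if $l\ge1$,
$$\mu\big(U_l\cap G(x_c)\cap G(x_{c'})\big)<\eta/(\#\Gamma)^2.$$

Let $\Delta$ be the union of these sets over all such pairs $c,c'$, so that $\mu(\Delta)<\eta$. If $n\in U_l\setminus\Delta$, then each line of $\Gamma$ in the direction $l$ contains at most one $c$ with $n\in G(x_c)$. Thus every $n\in U\setminus\Delta$ lies in $G(x_c)$ for at most a proportion $\eta$ of the points $c\in\Gamma$. With (7) we get
$$\frac1{\#\Gamma}\sum_{c\in\Gamma}\mu(G(x_c))\le\eta+\eta+2\eta<\frac1s,$$
which contradicts (3). ∎

### 4.3 Choice of the subspace

**Lemma 4.3.** *There are a normalized basic sequence $(e_j)_{j\geq1}$ in $Z$, with basis constant at most $2$, and increasing integers $N_j\ge2^j$ with the following properties, where $E$ is the closed span of $(e_j)$:*

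(a) *$e_i\in L_{N,k}$ whenever $i>j$ and $k\le N\le N_j$;*

(b) *if $y\in Y$, $\varepsilon>0$ is rational and $0\neq z\in E\cap Q(y,\varepsilon,s)$, then $z$ is a thick point of $Q(y,3\varepsilon,s)$.*

*Proof.* Consider the tuples $\pi=(y,\varepsilon,s,c,r)$ with $y\in Y$, $s\in\mathbb N$, $c$ in a fixed countable dense subset of $Z$, and $\varepsilon,r$ positive rationals with $r<\|c\|$. Enumerate those for which
$$C'_\pi:=Q(y,3\varepsilon,s)\cap\overline B(c,2r)$$
is thin. For these tuples put $C_\pi:=Q(y,2\varepsilon,s)\cap\overline B(c,r)$. Then $0\notin C_\pi$, and $aC_\pi\subset C'_\pi$ for all scalars $a$ close enough to $1$.

Start with $E_0=\{0\}$, $L_0=Z$ and $N_0=0$. Suppose that the finite-dimensional space $E_{j-1}$ misses every $C_\pi$, and that a cofinite subspace $L_{j-1}$ is given. If $E_{j-1}+\mathbb Ke$ meets $C_\pi$, then $e\in\lambda C'_\pi+E_{j-1}$ for some $\lambda$ in a fixed countable dense set of non-zero scalars.

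Each set $\lambda C'_\pi+E_{j-1}$ is closed, and its intersection with $L_{j-1}$ has empty interior in $L_{j-1}$. Otherwise, adding a finite-dimensional complement of $L_{j-1}$ would contradict thinness. By Baire's theorem there is a unit vector $e_j\in L_{j-1}$ such that $E_j:=E_{j-1}+\mathbb Ke_j$ misses every $C_\pi$.

By compactness, choose $N_j>\max(N_{j-1},2^j)$ so that, for each of the first $j$ tuples,
$$\text{every }h\in E_j\cap\overline B(c,r)\text{ has }d_N(G(h,y,2\varepsilon))<1/s\text{ for some }N\in[s,N_j].\tag{8}$$
Finally choose a cofinite subspace $L_j\subset L_{j-1}$ that lies in every $L_{N,k}$ with $k\le N\le N_j$, and is $N_j$-orthogonal to $E_j$ and to the vectors $y$ of the first $j$ tuples.

Property (a) is clear, and (2) with $n=0$ shows that $(e_j)$ is basic with constant at most $2$. Suppose that (b) fails for $z$. Then $z\in B(c,r)$ for an enumerated tuple $(y,\varepsilon,s,c,r)$. For large $j$, the partial sum $z_j\in E_j$ of $z$ lies in $B(c,r)$. Since $z-z_j\in L_j$, (2) gives
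$$G(z,y,\varepsilon)\cap[0,N_j)\subset G(z_j,y,2\varepsilon).$$
Now (8) shows that $z\notin Q(y,\varepsilon,s)$, a contradiction. ∎

### 4.4 A random vector

The Criterion enters through the next lemma. The coding by independent symbols in its proof is that of Murillo-Arcila and Peris [18].

**Lemma 4.4.** *Let $\mathcal G_N$ be non-empty families of subsets of $[0,N)$ with $\log\#\mathcal G_N=o(N)$. There is $x\in X$ such that, for each non-empty open set $V$, there is $\theta>0$ with*
$$d_N(A\cap\mathcal N(x,V))\ge\theta\,d_N(A)-o(1)\qquad\text{uniformly for }A\in\mathcal G_N.$$

*Proof.* Let $(x_k)_{k\ge1}$ be a dense sequence in $X_0$. Put $u_{k,n}:=S^nx_k$ for $n\ge0$ and $u_{k,n}:=T^{|n|}x_k$ for $n<0$. Choose $1\le n_1<n_2<\cdots$ such that $\|\sum_{n\in A}u_{k,n}\|\le2^{-m}$ whenever $k\le m$ and $A\subset\{n:|n|>n_m\}$.

Let $\xi=(\xi_n)_{n\in\mathbb Z}$ be independent and identically distributed in $\mathbb N_0$, with every value having positive probability and with $\sum_{k\ge1}n_k\mathbb P(\xi_0=k)<\infty$. Define
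$$\Phi(\xi):=\sum_{k\ge1}\ \sum_{n:\ \xi_n=k}u_{k,n}.$$
By the Borel–Cantelli lemma, almost surely the $k$-th inner sum has norm at most $2^{-k}$ for all large $k$. So $\Phi$ is defined almost surely, and $T\Phi=\Phi\circ\tau$, where $\tau$ is the left shift.

Fix $k_0\le m$. Consider the event that $\xi_0=k_0$, that $\xi_n=0$ for $0<|n|\le n_m$, and that $\xi_n\notin\{k\ge1:n_k\ge|n|\}$ for $|n|>n_m$. It has positive probability, and on it $\|\Phi-x_{k_0}\|\le(m+1)2^{-m}$. Hence $\theta:=\mathbb P(\Phi\in V)>0$ for every non-empty open $V$.

Given $V$ and $\eta>0$, choose a $[0,1]$-valued function $\varphi$ of finitely many coordinates $\xi_{-m},\dots,\xi_m$ with $\mathbb E|1_V\circ\Phi-\varphi|<\eta$. Splitting $A\subset[0,N)$ into residue classes modulo $2m+1$ and applying Hoeffding's inequality gives
$$\mathbb P\Big(\Big|\sum_{n\in A}\big(\varphi(\tau^n\xi)-\mathbb E\varphi\big)\Big|>\eta N\Big)\le2(2m+1)\,e^{-2\eta^2N/(2m+1)^2}.$$
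This bound is summable over all $N$ and all $A\in\mathcal G_N$. Use the Borel–Cantelli lemma, and apply Birkhoff's ergodic theorem to $|1_V\circ\Phi-\varphi|$. Almost surely,
$$\limsup_N\max_{A\in\mathcal G_N}\big|d_N(A\cap\mathcal N(\Phi(\xi),V))-\theta\,d_N(A)\big|\le3\eta.$$
Let $\eta\to0$ along a sequence and let $V$ run through a countable base. Almost every $x=\Phi(\xi)$ has the required property. ∎

### 4.5 Proof of Theorem 3.1

Take $E$, $(e_j)$ and $(N_j)$ from Lemma 4.3, and put $E_j=\operatorname{span}(e_1,\dots,e_j)$. Let $j(N)$ be the least $j\geq1$ with $N\le N_j$. Then $j(N)\to\infty$ and $j(N)\le1+\log_2N$.

*The families $\mathcal G_N$.* Fix $N$, $y\in Y$ and a rational $\varepsilon>0$, and write $j=j(N)$. For $n<N$, the space $T^nE_j+\mathbb Ky$ has real dimension at most $2j+2$. So there is a set $\Lambda_n$ of at most $5^{2j+2}$ real-linear functionals of norm at most $1$ such that $\|v\|\le2\max_{\varphi\in\Lambda_n}\varphi(v)$ on this space. For $h\in E_j$ put
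$$A_N(h,y,\varepsilon):=\{n<N:\varphi(T^nh-y)\le\varepsilon\text{ for all }\varphi\in\Lambda_n\}.$$
Then
$$G(h,y,\varepsilon)\cap[0,N)\subset A_N(h,y,\varepsilon)\subset G(h,y,2\varepsilon).\tag{9}$$
A system of $m$ affine inequalities on $\mathbb R^d$ has at most $\sum_{i\le d}\binom mi\le(m+1)^d$ patterns of truth values. Thus, as $h$ varies, we obtain at most $(N5^{2j+2}+1)^{2j}$ sets $A_N(h,y,\varepsilon)$.

Enumerate the pairs $(y,\varepsilon)$. Let $\mathcal G_N$ consist of the sets $A_N(h,y,\varepsilon)\setminus D_{N,k}$, where $h\in E_{j(N)}$, $k\le N$, and $(y,\varepsilon)$ is among the first $N$ pairs. Then $\log\#\mathcal G_N=O(\log^2N)$. Let $x$ be given by Lemma 4.4.

**Claim.** *For every $z\in E\setminus\{0\}$ and rational $\varepsilon>0$ there is $y\in Y$ such that $G(z,y,15\varepsilon)\cap\mathcal N(x,V)$ has positive lower density for every non-empty open $V$.*

*Proof of the Claim.* By (1), $z$ lies in some $Q(y,\varepsilon,s)$. Lemmas 4.3(b) and 4.2 give $k\in\mathbb N$ and $\gamma>0$ with $d_N(G(z,y,6\varepsilon)\setminus D_{N,k})\ge\gamma$ for large $N$.

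Write $z=h_N+t_N$, where $h_N\in E_{j(N)}$ is the partial sum of $z$. Then $t_N\to0$, and $t_N\in L_{N,k}$ for $N\ge k$. By Lemma 4.1(b), the set $\Delta_N:=\{n\notin D_{N,k}:\|T^nt_N\|\ge\varepsilon\}$ satisfies $d_N(\Delta_N)\to0$.

For large $N$, the set $A_N:=A_N(h_N,y,7\varepsilon)\setminus D_{N,k}$ belongs to $\mathcal G_N$. By (9),
$$\big(G(z,y,6\varepsilon)\cap[0,N)\big)\setminus(D_{N,k}\cup\Delta_N)\ \subset\ A_N\setminus\Delta_N\ \subset\ G(z,y,15\varepsilon).$$
Consequently $d_N(G(z,y,15\varepsilon)\cap\mathcal N(x,V))\ge\theta\gamma-o(1)$. ∎

*The perturbation.* We apply entire functions of $T$ to the single vector $x$, a device known from the study of dense lineability [8]. For $z=\sum a_je_j\in E$ define
$$g_z(\lambda):=\beta\sum_{j\ge1}\frac{a_j\lambda^j}{j!},\qquad Kz:=g_z(T)x.$$
Since $|a_j|\le4\|z\|$, the map $K:E\to X$ is a bounded operator, and $\|K\|\le1/2$ for small $\beta>0$. So $(I+K)E$ is closed and infinite-dimensional.

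Let $z\ne0$. Write $g_z=Pg$, where $P$ is a non-zero polynomial and $g$ is entire with no zeros in the disk $|\lambda|\le\|T\|$. Both have real coefficients if $\mathbb K=\mathbb R$. The operator $g(T)$ is invertible, and $P(T)$ has dense range because $T$ is hypercyclic [14, Theorem 2.54]. Hence $g_z(T)$ has dense range.

Given $v\in X$ and a rational $\varepsilon>0$, take $y$ from the Claim. The open set
$$V:=\{u\in X:\|g_z(T)u-(v-y)\|<\varepsilon\}$$
is non-empty. For $n\in G(z,y,15\varepsilon)\cap\mathcal N(x,V)$ we have
$$\|T^n(z+Kz)-v\|\le\|T^nz-y\|+\|g_z(T)T^nx-(v-y)\|<16\varepsilon.$$
Thus $z+Kz$ is frequently hypercyclic, and $(I+K)E$ is a frequently hypercyclic subspace. ∎

## 5 The case of weighted shifts

### 5.1 Two lemmas

Both lemmas will be used again in Section 6.

**Lemma 5.1.** *Let $T\in\mathcal L(X)$ and let $Z$ be as in Theorem 3.1(iii). There are $C\ge1$, $\delta\in(0,1)$ and $N_0$ such that*
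$$d_N(\{n:\|T^nz\|\le C\|z\|\})\ge\delta\qquad\text{for all }z\in Z,\ N\ge N_0.$$

*Proof.* By Baire's theorem, some $Q(0,1,s)$ contains a ball $\overline B(z_0,r)$ of $Z$. Let $\|z\|=1$ and consider the $2s$ points $z_0+\frac{ir}{2s}z$, for $1\le i\le2s$. If $\|T^nz\|>4s/r$, then $T^n$ sends at most one of them into the closed unit ball. Averaging over $i$ gives $d_N(\{n:\|T^nz\|\le4s/r\})\ge1/(2s)$ for $N\ge s$. ∎

The second one is a form of Pliss's lemma [20].

**Lemma 5.2.** *Let $A\subset\mathbb N_0$ and $0<\gamma<1$. Let $P\subset A$ be the set of $n$ such that $\#(A\cap[n,n+N))\ge\gamma N$ for all $N\ge1$.*

(a) *If $A$ has lower density greater than $\gamma$, then $P$ has positive upper density.*

(b) *If $A\supset(k,\infty)$, then $\#(P\cap[0,k])\ge\#(A\cap[0,k])-\gamma(k+1)$.*

*Proof.* Moving to the right from $0$, split $\mathbb N_0$ into singletons from $P$ and finite intervals in which the proportion of $A$ is less than $\gamma$. If $[0,M)$ is a union of pieces, then $\#(A\cap[0,M))$ is at most $\gamma M$ plus the number of singletons used. This gives (a). For (b), take the first such $M\ge k+1$. ∎

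### 5.2 Proof of Theorem 3.2

*Necessity.* Let $Z$ be a frequently hypercyclic subspace. Then $\sum W_k^{-p}<\infty$ by [6]. Take $C,\delta,N_0$ from Lemma 5.1. For any $J$ with $2^J\ge N_0$, there is a unit vector $z\in Z$ supported in $[2^J,\infty)$.

Fix $j\ge J$ and let $A:=\{n<2^j:\|B_w^nz\|\le C\}$, so that $\#A\ge\delta2^j$. Let $2^j\le k<2^{j+1}$. Fewer than $\delta k/4\le\#A/2$ indices $i\le k$ satisfy $W_i>W_k^{[\delta/4]}$. Hence $W_k/W_{k-n}\ge1/\rho_j(\delta/4)$ for at least half of the $n\in A$. Averaging $\|B_w^nz\|^p$ over $A$ yields
$$C^p\ge\frac1{2\rho_j(\delta/4)^p}\sum_{2^j\le k<2^{j+1}}|z_k|^p.$$
Therefore $\sum_{j\ge J}\rho_j(\delta/4)^p\ge1/(2C^p)$ for all large $J$, and the series diverges.

*Sufficiency.* Assume that the two conditions hold for $\delta$. Note that $\|B_w\|>1$, since $W_k\to\infty$.

**Claim.** *For every $N_0\in\mathbb N$ there is a unit vector $b$, with finite support in $(N_0,\infty)$, such that $A(b):=\{n:\|B_w^nb\|\le3\}$ contains $[0,N_0]$ and satisfies $d_N(A(b))\ge\delta/80$ for all $N\geq1$.*

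*Proof of the Claim.* Put $H:=N_0\log\|B_w\|$ and $c:=\delta/10$. For large $j$, let $k\in[2^j,2^{j+1})$ attain $\rho_j(\delta)$. Set
$$a:=\max(0,-\log\rho_j(\delta)),\qquad\phi(n):=\log\|B_w^ne_k\|\in[-\infty,\infty).$$
Then $\|B_w^ne_{k-m}\|=e^{\phi(m+n)-\phi(m)}$ for $m\le k$.

The set $A:=\{n:\phi(n)\le a\}$ contains $(k,\infty)$ and at least $\delta k$ points of $[0,k]$. By Lemma 5.2(b) with $\gamma=\delta/2$, there is $n_0\in P$ with $2ck\le n_0\le k-2ck$. We distinguish two cases.

*Case 1: $\max_{[0,n_0]}\phi\ge a+H$.* Let $m$ attain this maximum and take $b:=e_{k-m}$. Its index is at least $2ck$, which exceeds $N_0$ for large $j$. We have $\phi(n)\le\phi(m)$ for $m\le n\le n_0$ and for $n\in A$. The same holds for $n_0\le n\le n_0+N_0$, because there $\phi(n)\le\phi(n_0)+H\le a+H$. Since $n_0\in P$, the vector $b$ satisfies the Claim, even with density $\delta/2$.

*Case 2: $\phi<a+H$ on $[0,n_0]$.* Let $m$ maximize $\phi(n)-(a+H)n/(ck)$ on $[0,n_0]$. Since $\phi(0)=0$, we have $m<ck$. Hence $\phi(m+n)-\phi(m)\le(a+H)n/(ck)$ for $n\le ck$. Put $k_j:=k-m\in[2^{j-1},2^{j+1})$ and $g_j:=e^{p(a+H)}$. By convexity of the exponential,
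$$\|B_w^ne_{k_j}\|^p\le1+g_j\frac{n}{c2^j}\qquad(0\le n\le c2^j).\tag{10}$$

We may assume that Case 2 occurs for all large $j$. The series $\sum1/g_j=e^{-pH}\sum\min(1,\rho_j(\delta)^p)$ diverges. Fix $\ell$ with $2^{2-\ell}\le c$. Choose a finite set $\Sigma$ of large integers, all congruent modulo $\ell$, such that $\Theta:=\sum_{j\in\Sigma}1/g_j\ge1$. The indices $k_j$, $j\in\Sigma$, are distinct, so
$$b:=\sum_{j\in\Sigma}(\Theta g_j)^{-1/p}e_{k_j}$$
is a unit vector.

Suppose that $n$ lies in none of the intervals $(c2^j,2^{j+1})$, $j\in\Sigma$. The terms with $2^{j+1}\le n$ are annihilated by $B_w^n$, and (10) gives
$$\|B_w^nb\|^p\le1+\sum_{j:\ c2^j\ge n}\frac n{c2^j}\le3.$$
Each excluded interval $(c2^j,2^{j+1})$ is preceded by the interval $[c2^{j-1},c2^j]$, which meets no excluded interval and contains at least $c2^{j-2}$ integers. Therefore $d_N(A(b))\ge c/8$ for all $N$. If $\min\Sigma$ is large enough, then $A(b)\supset[0,N_0]$ and $b$ is supported in $(N_0,\infty)$. ∎

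Using the Claim, choose even integers $N_0<N_1<\cdots$ and unit vectors $b_i$ such that $b_i$ is supported in $(N_{i-1},N_i/2)$, $A(b_i)\supset[0,N_{i-1}]$, and $d_N(A(b_i))\ge\delta/80$ for all $N$. Let $A:=\bigcap_iA(b_i)$.

For $N_{i-1}<N\le N_i$, the sets $A$ and $A(b_i)$ agree on $[N_{i-1}/2,N)$. So $d_N(A)\ge\frac12d_N(A(b_i))\ge\delta/160$. For $z=\sum a_ib_i$ with $(a_i)\in\ell^p$, dominated convergence gives
$$\|B_w^nz\|^p=\sum_i|a_i|^p\|B_w^nb_i\|^p\longrightarrow0\qquad\text{as }n\to\infty\text{ in }A.$$
Thus condition (iii) of Theorem 3.1 holds for the closed span of the $b_i$. ∎

*Proof of Corollary 3.3.* The sequence $(W_k)$ increases and grows faster than every power of $k$, so $\sum W_k^{-p}<\infty$. Moreover $W_k^{[\delta]}=W_{k-\lceil\delta k\rceil+1}$, which gives
$$-\log\rho_j(\delta)\sim\log\Big(\frac1{1-\delta}\Big)(\log j)^\alpha.$$
If $\alpha\le1$, the series $\sum\rho_j(\delta)^p$ diverges for small $\delta$. If $\alpha>1$, it converges for every $\delta$. ∎

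## 6 Bounded orbits and orbits tending to zero

We now prove Theorem 3.4. Let $k_i:=2^{i^2}$. Let $U$ be a unitary operator on a complex separable infinite-dimensional Hilbert space $\mathcal H$ such that $\|U^{k_i}-I\|\to0$. We use two choices.

- For $T_1$, $U$ is multiplication by $e^{2\pi i\theta}$ on $L^2(\nu)$, where $\nu$ is the law of $\theta=\sum_{j\ge1}\epsilon_j2^{-j^2}$ for independent fair digits $\epsilon_j\in\{0,1\}$. The measure $\nu$ has no atoms.
- For $T_2$, $U=I$.

### 6.1 The construction

Let $(\zeta_{k_i})_{i\geq0}$ run through an orthonormal basis of $\mathcal H$, taking each basis vector infinitely often. Define the remaining $\zeta_k$ by linear interpolation, with $\zeta_0=\zeta_1$. Then $\|\zeta_k\|\le1$ and $\sum\|\zeta_k-\zeta_{k-1}\|^2<\infty$.

Let $B_w$ be the shift with positive weights and $W_k=\exp(k^{1/3})$, so that $w_k-1=O(k^{-2/3})$. Define a contraction $J:\ell^1\to\mathcal H$ by $Je_k:=U^{-k}\zeta_k$, and put $\Psi:=JB_w-UJ$. For $k\ge1$,
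$$\Psi e_k=U^{1-k}(w_k\zeta_{k-1}-\zeta_k).$$
So $\Psi$ extends to a Hilbert–Schmidt operator from $\ell^2$ to $\mathcal H$. On $\ell^2\oplus\mathcal H$ define
$$T(x,y):=(B_wx,\ \Psi x+Uy).$$
Then $T$ acts as $U$ on $\{0\}\oplus\mathcal H$, and
$$T^n(x,y)=\big(B_w^nx,\ JB_w^nx+U^n(y-Jx)\big)\qquad\text{for }x\in\ell^1.\tag{11}$$

The space $X_0:=\{(x,Jx):x\in c_{00}\}$ is dense. Indeed, if $(\varphi,\psi)$ is orthogonal to it, then $\langle\zeta_k,U^k\psi\rangle=-\langle e_k,\varphi\rangle\to0$. Taking $k=k_i$ shows that $\psi=0$, and then $\varphi=0$. On $X_0$ the operator $T$ acts as $B_w$ does on $c_{00}$, and $\sum1/W_k<\infty$. Hence $T$ satisfies the Frequent Hypercyclicity Criterion.

### 6.2 Proof of Theorem 3.4

Let $\mathcal K(\gamma,N_0)$ be the set of $x\in\ell^2$ with $\|x\|\le1$ and $d_N(\{n:\|B_w^nx\|\le1\})\ge\gamma$ for all $N\ge N_0$. For such an $x$ and $k\ge N_0$, there is $n\in[\gamma k-1,k)$ with $\|B_w^nx\|\le1$. Thus
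$$|x_k|\le W_{k-n}/W_k\le\exp\big(((1-\gamma)k+1)^{1/3}-k^{1/3}\big).$$
The right side is summable, so $\mathcal K(\gamma,N_0)$ is relatively compact in $\ell^1$.

Suppose that $Z$ is as in Theorem 3.1(iii). By Lemma 5.1, the first coordinates of the vectors in the unit ball of $Z$ form a relatively compact subset of $\ell^1$. Since $Z$ is infinite-dimensional, it cannot lie in the graph of $J$. Fix $z=(x,y)\in Z$ with $v:=y-Jx\ne0$.

Let $A$ be a set of lower density greater than $\gamma>0$ on which $\|T^nz\|\le\varepsilon$. By Lemma 5.2(a) and (11), for all $n$ in a set $P$ of positive upper density,
$$B_w^nx\in\varepsilon\mathcal K(\gamma,1)\qquad\text{and}\qquad\|U^nv+JB_w^nx\|\le\varepsilon.\tag{12}$$

(a) For $T_1$, take $\varepsilon=\|v\|/2$. By (12), $U^nv$ lies within $\|v\|/2$ of a fixed compact set for all $n\in P$. But $\nu$ has no atoms, so Wiener's lemma shows that $U^nv\to0$ weakly along a set of density one. Along that set, the distance from $U^nv$ to any fixed compact set is at least $\|v\|-o(1)$. This is a contradiction. Hence no such $Z$ exists, and $T_1$ has no frequently hypercyclic subspace.

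(b) The subspace $\{0\}\oplus\mathcal H$ consists of fixed points of $T_2$. By Theorem 3.1, $T_2$ has a frequently hypercyclic subspace.

Suppose that $T_2^n\to0$ pointwise on a closed infinite-dimensional subspace $Z$, along a set of lower density greater than $\gamma>0$. Removing finitely many points from that set, we obtain (12) for every $\varepsilon>0$ with the same $\gamma$. Then
$$\|v\|\le\varepsilon\Big(1+\sup_{u\in\mathcal K(\gamma,1)}\|u\|_1\Big)$$
for every $\varepsilon>0$, which contradicts $v\neq0$. ∎

## 7 The upper frequent case

We turn to Theorem 3.5. Condition (i) implies (ii) and (iii). Each of these gives a recurrent subspace, and hence (iv) by Theorem 2.1.

For (iv) ⇒ (i) we follow the compactness argument of Barbosa [2]. The additional ingredient is a dense subspace on which the visiting densities have lower bounds that do not depend on the vector. Fix a countable base $(V_m)$ of non-empty open sets.

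### 7.1 Uniform densities on a dense subspace

**Lemma 7.1.** *Let $T$ be $\mathcal U$-frequently hypercyclic. There are numbers $\delta_m>0$ and a dense linear subspace $M$ such that $\mathcal N(h,V_m)$ has upper density at least $\delta_m$ for all $h\in M\setminus\{0\}$ and all $m$.*

*Proof.* By a theorem of Ernst, Esser and Menet [12], $T\oplus T$ is $\mathcal U$-frequently hypercyclic. Let $(u,x)$ be a $\mathcal U$-frequently hypercyclic vector for it. Fix $m$ and a ball $B(v,2r)\subset V_m$. Choose $\delta_m>0$ smaller than the upper density of $\{n:\|T^nu-v\|<r,\ \|T^nx\|<1\}$.

For each $j$, let $\mathcal D_j$ be the set of $(f_1,\dots,f_j)\in X^j$ for which
$$\{n:\|T^nf_1-v\|<r\ \text{ and }\ \|T^nf_i\|\le1\text{ for }2\le i\le j\}$$
has upper density greater than $\delta_m$. This set is dense. Indeed, given $g_1,\dots,g_j$, choose $n_i$ with $T^{n_i}x$ close to $g_i$ for $i\ge2$, and then $\varepsilon>0$ with $\varepsilon\|T^{n_i}\|\le1$ for these $i$. Since $(u,\varepsilon x)$ is hypercyclic for $T\oplus T$, there is $q$ with $(T^qu,\varepsilon T^qx)$ as close as we wish to $(g_1,x)$. The tuple $f_1=T^qu$, $f_i=\varepsilon T^{n_i+q}x$ belongs to $\mathcal D_j$ and is close to $(g_1,\dots,g_j)$.

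Now fix $a\in\mathbb C^j\setminus\{0\}$ and an invertible scalar change of coordinates $f\mapsto f'$ on $X^j$ with $f'_1=\sum a_if_i$. For $a'$ near $a$ we have $\sum a'_if_i=f'_1+\sum b_if'_i$, with small coefficients $b_i$ that do not depend on $f$. Choose a compact neighbourhood $O$ of $a$ on which $(1+\|v\|+r)\sum|b_i|<r$. For each $N_0$, the set of $f\in X^j$ such that
$$d_N\Big(\Big\{n:T^n\textstyle\sum_ia'_if_i\in V_m\text{ for all }a'\in O\Big\}\Big)>\delta_m\quad\text{for some }N\ge N_0$$
is open. It is also dense, since it contains every $f$ with $f'\in\mathcal D_j$.

Countably many neighbourhoods $O$ cover $\mathbb C^j\setminus\{0\}$. By Baire's theorem in $X^{\mathbb N}$, there is a dense sequence $(f_i)$ that satisfies all these conditions, for all $m$, $j$, $O$ and $N_0$. Let $M$ be its linear span. ∎

### 7.2 Proof of Theorem 3.5

Assume (iv). As in [16, Section 5.2], there are $\lambda\in\overline{\mathbb D}$ and a compact operator $R$ such that $T-R=\lambda I$ on a closed infinite-dimensional subspace. The compact operators $T^n-(T-R)^n$ have small norm on suitable cofinite subspaces. So there are closed infinite-dimensional subspaces $Z_0\supset Z_1\supset\cdots$ with $\|T^n|_{Z_N}\|\le2$ for $n\le N$.

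Starting from $N_0=0$, choose successively:

- unit vectors $e_j\in Z_{N_{j-1}}$ forming a basic sequence with constant at most $2$;
- vectors $h_j\in M$ with $\|T^n(h_j-e_j)\|\le2^{-j-3}$ for $0\le n\le N_{j-1}$;
- integers $N_j>N_{j-1}$ such that, for every $m\le j$ and every $h\in\operatorname{span}(h_1,\dots,h_j)$ with $1/j\le\|h\|\le j$, some $N\in[j,N_j]$ satisfies $d_N(\mathcal N(h,V_m))>\delta_m/2$.

The last choice is possible by Lemma 7.1 and compactness. By the small perturbation principle, $(h_j)$ is a basic sequence equivalent to $(e_j)$.

Let $z=\sum a_jh_j\ne0$ have partial sums $z_j$. Then
$$\max_{n\le N_j}\|T^n(z-z_j)\|\le2\Big\|\sum_{i>j}a_ie_i\Big\|+2^{-j}\sup_i|a_i|\longrightarrow0.$$
Given a non-empty open set $V$, choose $m$ and $\eta>0$ with $V_m+B(0,\eta)\subset V$. For all large $j$ we have $1/j\le\|z_j\|\le j$ and $\mathcal N(z_j,V_m)\cap[0,N_j]\subset\mathcal N(z,V)$. So $\mathcal N(z,V)$ has upper density at least $\delta_m/2$. The closed span of $(h_j)$ is therefore a $\mathcal U$-frequently hypercyclic subspace. ∎

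For instance, the C-type operators studied in [16, Section 7.1] have a hypercyclic subspace. Those among them that are $\mathcal U$-frequently hypercyclic therefore have a $\mathcal U$-frequently hypercyclic subspace.

## 8 Open problems

In the proof of Theorem 3.1, the Criterion is needed only for Lemma 4.4 and for the hypercyclicity of $T$. The theorem thus holds whenever $T$ has an invariant probability measure with full support that makes it a factor of a Bernoulli shift. We do not know whether such a hypothesis can be removed.

**Question 8.1.** Does every frequently hypercyclic operator with a frequently recurrent subspace have a frequently hypercyclic subspace?

Our arguments also use the norm, both in Lemma 4.1 and in the definition of $K$.

**Question 8.2.** Does Theorem 3.1 hold on Fréchet spaces with a continuous norm?
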